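\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\ber{\mathcal{B}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}

\begin{document}

\title{{\bf A short proof of the i.i.d.\ directions \\ of probabilistic cellular automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a probabilistic cellular automaton (PCA) on $\Z$ with two letters and two neighbors. It preserves a given non-degenerate Bernoulli product measure exactly when one of two linear conditions holds. Mairesse and Marcovici showed that the lines of the stationary space-time diagram are then i.i.d.\ in all directions but at most one, and in all directions when both conditions hold. We give a short proof of these facts. An induction along one diagonal shows that each variable of the diagram is independent of a half-plane, which yields at once the invariance of the measure and the independence along the lines. The necessity of the conditions follows from one covariance. We also recover the transversal PCA from a symmetry of the diagram, and extend the induction to larger alphabets and neighborhoods.
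\end{abstract}

\tableofcontents

\section{Introduction}

A probabilistic cellular automaton (PCA) acts on bi-infinite words over a finite alphabet. At each step, all the letters are redrawn independently, each with a law determined by a few nearby letters. The successive words, stacked on top of one another, form a random field called the \emph{space-time diagram}. General background can be found in \cite{toombook}.

\medskip

For two letters and two neighbors, the PCA preserving a Bernoulli product measure were characterized in \cite{bel}, see also \cite{vas,toombook}. Mairesse and Marcovici \cite{MM} gave a simpler proof of this characterization, and discovered that the corresponding diagrams have i.i.d.\ lines in directions other than the horizontal one. Their proof has several stages. The characterization is deduced from a recursive formula for the image of a product measure. Two summation lemmas and two inductions then show that the diagram is also generated by a \emph{transversal} PCA, running in another direction. Finally, the lines are sorted by slope and compared with the dependence cones of the two automata. Casse and Marcovici \cite{CM} later developed this directional reversibility for PCA with memory two.

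\medskip

We replace these stages by a single induction. First, we show that each variable is independent of all those lying strictly on one side of its diagonal (Lemma \ref{le-key}). Second, we deduce the two main results of \cite{MM}: the characterization (Theorem \ref{th-iff}) and the independence along the lines (Theorem \ref{th-lines}). The same argument covers all the non-exceptional slopes, and the invariance of the measure is simply the case of horizontal lines. Third, although it is no longer needed for this purpose, we obtain the transversal PCA in a few lines. The proofs use no outside result, and the transition probabilities are allowed to be $0$ or $1$.

\medskip

The induction has two antecedents. For a deterministic automaton which is bijective in its rightmost argument, it is classical that the iterates have the same property \cite{hedl}, and the conditions below are interpreted in \cite{MM} as an averaged form of this property. Also, freezing some cells in order to get a time-inhomogeneous Markov chain, all of whose kernels preserve the same measure, is the device behind the ergodicity proof of Vasilyev \cite{vas}, taken up in \cite{CM} and \cite[Theorem 3.16]{MST}. Here we apply this device to a single cell moving along a diagonal. To our knowledge, it has not been used before to prove the independence along the lines.

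\medskip

Section \ref{se-def} sets up the model. The main results are proved in Section \ref{se-two}. Section \ref{se-both} deals with triples of variables, Section \ref{se-ext} with general alphabets and neighborhoods, and Section \ref{se-open} with two questions that the method does not settle.

\medskip

{\bf Notations.} We write $\N=\{0,1,\dots\}$. The Bernoulli law of parameter $p$ is $\ber_p$, and $\mu_p=\ber_p^{\otimes\Z}$. Statements of \cite{MM} are numbered as in the arXiv version of July 2012.

\section{The model}\label{se-def}

\subsection{PCA and their space-time diagrams}

Until Section \ref{se-ext}, the alphabet is $\{0,1\}$ and we fix $p\in(0,1)$. A PCA $F$ is given by four numbers $\theta_{ab}=\theta(a,b)\in[0,1]$, for $a,b\in\{0,1\}$. Let $(U_k^n)_{k\in\Z,n\in\N}$ be independent and uniform on $[0,1]$. The \emph{space-time diagram} of $F$ started from $\mu_p$ is the field $X$ defined by
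\begin{equation}\label{eq-def}
X_k^0=\one\{U_k^0<p\},\qquad
X_k^{n+1}=\one\bigl\{U_k^{n+1}<\theta(X_k^n,X_{k+1}^n)\bigr\}\:.
\end{equation}
The measure $\mu_p$ is \emph{invariant} if the row $(X_k^1)_{k\in\Z}$ has law $\mu_p$. In that case, the law of $X$ is unchanged by shifts in space and in time, so it extends to a translation-invariant field on $\Z^2$. This is the \emph{stationary diagram}, still denoted by $X$. Any finite set of sites can be translated into $\Z\times\N$, so its finite-dimensional marginals can be computed from \eqref{eq-def}.

\subsection{Diagonals and mirror image}

We draw the site $(k,n)$ at the point $(k+n/2,\,n\sqrt3/2)$. A \emph{line} is the set of sites lying on a straight line of the plane. The \emph{columns} $\{k=\mathrm{const}\}$ are the lines of angle $\pi/3$, and the \emph{diagonals} $\{k+n=\mathrm{const}\}$ are those of angle $2\pi/3$.

Call $k+n$ the \emph{level} of $(k,n)$. The site $(k,n+1)$ has two \emph{parents}: the right one, $(k+1,n)$, has the same level, and the left one, $(k,n)$, has a smaller level. Consequently, all the variables $X_k^n$ of level less than $m$ are measurable with respect to
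\[
\F_m=\sigma\bigl(U_k^n \,:\, k+n<m\bigr)\:.
\]

The \emph{mirror image} of $X$ is the field $\widetilde X_k^n=X_{-k-n}^n$. By \eqref{eq-def}, it is the diagram, started from $\mu_p$, of the PCA with parameters $\tilde\theta_{ab}=\theta_{ba}$. The variable $X_k^n$ has level $-k$ in $\widetilde X$.

\section{Two letters and two neighbors}\label{se-two}

The two conditions of \cite[Theorem 3.2]{MM} are:
\begin{align*}
(i)&\qquad (1-p)\,\theta_{a0}+p\,\theta_{a1}=p \quad\text{for } a=0,1\:,\\
(ii)&\qquad (1-p)\,\theta_{0b}+p\,\theta_{1b}=p \quad\text{for } b=0,1\:.
\end{align*}
In words, $(i)$ says that a right parent of law $\ber_p$ produces a child of law $\ber_p$, whatever the value of the left parent. As in \cite{MM}, we use the fact that the mirror image exchanges $(i)$ and $(ii)$.

\subsection{Independence from a half-plane}

We do not assume here that $\mu_p$ is invariant.

\begin{lemm}\label{le-key}
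Under condition $(i)$, we have $\P(X_k^n=1\mid\F_{k+n})=p$ for all $(k,n)\in\Z\times\N$. Hence $X_k^n$ has law $\ber_p$ and is independent of the family of all the variables of smaller level.
\end{lemm}

\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \n in {0,...,3}{
  \foreach \j in {1,...,3}{\fill[gray!60] ({-\j-\n/2},{0.866*\n}) circle (2.3pt);}
  \fill ({-\n/2},{0.866*\n}) circle (2.3pt);}
\foreach \n in {0,1,2}{
  \draw[->,thick,shorten >=4pt,shorten <=4pt] ({-\n/2},{0.866*\n}) -- ({-\n/2-0.5},{0.866*(\n+1)});
  \draw[->,gray,shorten >=4pt,shorten <=4pt] ({-\n/2-1},{0.866*\n}) -- ({-\n/2-0.5},{0.866*(\n+1)});}
\node[right] at (0.1,0) {$X_m^0$};
\node[right] at (-0.4,0.866) {$B$};
\node[left] at (-1.55,0.866) {$A$};
\node[right] at (-0.9,1.732) {$X_k^{n+1}$};
\end{tikzpicture}

The diagonal of level $m$ is in black. The grey variables are known given $\F_m$.
\end{center}

\begin{proof}
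Fix $m$ and argue by induction on time along the diagonal of level $m$. At time $0$, the claim holds because $U_m^0$ is independent of $\F_m$.

Now let $(k,n+1)$ have level $m$, and set $A=X_k^n$ and $B=X_{k+1}^n$. The variable $A$ is $\F_m$-measurable. Given $\F_m$, the variable $B$ has law $\ber_p$ by the induction hypothesis. Since $U_k^{n+1}$ is independent of $(\F_m,B)$, we get
\[
\P(X_k^{n+1}=1\mid\F_m)=\E[\theta_{AB}\mid\F_m]=(1-p)\,\theta_{A0}+p\,\theta_{A1}=p\:.\qedhere
\]
\end{proof}

\begin{prop}\label{pr-sets}
Under condition $(i)$, resp.\ $(ii)$, the variables on any set of sites meeting each diagonal, resp.\ each column, at most once are i.i.d.\ with law $\ber_p$.
\end{prop}

\begin{proof}
Under $(i)$, list finitely many of these variables by increasing level. By Lemma \ref{le-key}, each one has law $\ber_p$ and is independent of the family of its predecessors. Under $(ii)$, apply this to the mirror image.
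\end{proof}

\subsection{Invariance of the product measure}

\begin{theo}[\cite{bel}; {\cite[Theorem 3.2]{MM}}]\label{th-iff}
The measure $\mu_p$ is invariant for $F$ if and only if $(i)$ or $(ii)$ holds.
\end{theo}

\begin{proof}
A row meets each diagonal and each column once, so either condition is sufficient by Proposition \ref{pr-sets}.

Conversely, assume that $\mu_p$ is invariant. Given $X_1^0=x$, the two children $X_0^1$ and $X_1^1$ of this site are independent, with respective parameters
\[
u_x=(1-p)\,\theta_{0x}+p\,\theta_{1x}\:,\qquad v_x=(1-p)\,\theta_{x0}+p\,\theta_{x1}\:.
\]
Therefore
\[
0=\Cov(X_0^1,X_1^1)=\Cov\bigl(u_{X_1^0},v_{X_1^0}\bigr)=p(1-p)\,(u_1-u_0)\,(v_1-v_0)\:.
\]
So $u$ or $v$ is constant, and the constant is $\E[X_0^1]=\E[X_1^1]=p$. Now $v\equiv p$ is condition $(i)$, and $u\equiv p$ is condition $(ii)$.
\end{proof}

{\bf Remark.} To eliminate $p$, write $(i)$ as $(1-p)\,(\theta_{00},\theta_{10})=p\,(1-\theta_{01},1-\theta_{11})$. The two vectors have non-negative entries. So $(i)$ holds for some $p\in(0,1)$ if and only if
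\[
\theta_{00}\,(1-\theta_{11})=\theta_{10}\,(1-\theta_{01})
\]
and the vectors are both zero or both non-zero. For $(ii)$, exchange $\theta_{01}$ and $\theta_{10}$. These are the two relations given in \cite[Theorem 3.2]{MM}. The proviso on the vectors is automatic when all the $\theta_{ab}$ lie in $(0,1)$. It cannot be dropped in general, as the case $\theta\equiv0$ shows.

\subsection{The lines of the stationary diagram}

\begin{theo}[{\cite[Corollaries 3.7 and 3.9, Proposition 4.4]{MM}}]\label{th-lines}
In the stationary diagram, the variables on a line are i.i.d.\ with law $\ber_p$ in each of the following cases:
\begin{enumerate}
\item condition $(i)$ holds, and the angle of the line is not $2\pi/3$;
\item condition $(ii)$ holds, and the angle of the line is not $\pi/3$.
\end{enumerate}
If both conditions hold, then every line is i.i.d., and the variables of the diagram are pairwise independent.
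\end{theo}

\begin{proof}
A line which is not a diagonal meets each diagonal at most once, and likewise for columns. So the two cases follow from Proposition \ref{pr-sets}. No line is both a diagonal and a column, and any two sites lie on a line. This gives the last sentence.
\end{proof}

The exceptions cannot be removed. If the diagonals are i.i.d., then $u_x=\P(X_0^1=1\mid X_1^0=x)=p$ for both values of $x$, which is $(ii)$. Symmetrically, i.i.d.\ columns force $(i)$.

\subsection{Transversal PCA by reflection}

The transversal PCA of \cite[Propositions 3.4 and 3.8]{MM} express a reflection symmetry of the diagram. It can be read off the usual product formula for the law of a space-time diagram (compare \cite{leb}), combined with a local identity that also appears in \cite{MM}.

\begin{prop}\label{pr-refl}
Under condition $(i)$, the stationary diagram $(X_k^n)_{k,n\in\Z}$ has the same law as $(X_n^k)_{k,n\in\Z}$. Under condition $(ii)$, it has the same law as $(X_k^{-k-n})_{k,n\in\Z}$.
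\end{prop}

\begin{proof}
Set $w(a,b,1)=\theta_{ab}/p$ and $w(a,b,0)=(1-\theta_{ab})/(1-p)$. By \eqref{eq-def}, the probability of a pattern $x$ on the triangle $T_N=\{(k,n)\in\N^2 : k+n\le N\}$ is
\[
\prod_{(k,n)\in T_N}\ber_p(x_k^n)\ \prod_{(k,n)\in T_{N-1}} w\bigl(x_k^n,\,x_{k+1}^n,\,x_k^{n+1}\bigr)\:.
\]
Condition $(i)$ reads $w(a,0,1)=w(a,1,0)$, that is, $w$ is symmetric in its last two arguments. So this probability is unchanged when $(x_k^n)$ is replaced by $(x_n^k)$. Both fields are translation-invariant, and every finite set has a translate in some $T_N$. This proves the first claim. The second claim is the first one applied to the mirror image.
\end{proof}

Thus, under $(i)$, the successive columns have law $\mu_p$ and evolve as a PCA, in which $X_{k+1}^n$ is drawn with parameter $\theta(X_k^n,X_k^{n+1})$. Under $(ii)$, the same holds for the diagonals, taken by decreasing level, and $X_k^n$ is drawn with parameter $\theta(X_k^{n+1},X_{k+1}^n)$. In \cite{MM}, the diagram is rotated instead of being reflected. This lists the two parents in the opposite order, and gives the rates $\vartheta_{ab}=\theta_{ba}$ stated there.

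\section{Triples of variables when every line is i.i.d.}\label{se-both}

When $(i)$ and $(ii)$ both hold, the variables are pairwise independent, but the field need not be i.i.d. For instance, with $p=1/2$, both conditions are satisfied by the rule $X_k^{n+1}=X_k^n+X_{k+1}^n \bmod 2$, whose diagram is Ledrappier's field \cite{led}. The next statement is the independence half of \cite[Proposition 4.8]{MM}, and the geometric step of the proof is taken from there.

\begin{prop}\label{pr-triples}
Assume $(i)$ and $(ii)$. The variables at three distinct sites of the stationary diagram are independent, unless the sites are of the form $(k,n)$, $(k+r,n)$, $(k,n+r)$ with $r\ge1$.
\end{prop}

\begin{proof}
Give the site $(k,n)$ the three coordinates $k$, $n$ and $-k-n$, and fix one of these coordinates. Each variable is independent of the family of those at which this coordinate is strictly larger. For $-k-n$, this is Lemma \ref{le-key}. The case of $k$ follows by mirror image, and then that of $n$ by Proposition \ref{pr-refl}.

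Suppose that some coordinate attains its minimum at only one of the three sites. The corresponding variable is independent of the pair formed by the other two, and these two are independent by Theorem \ref{th-lines}. Otherwise, each coordinate attains its minimum on a pair of sites. Distinct sites agree in at most one coordinate, so the three pairs are different, and the sites have the announced form.
\end{proof}

\section{Larger alphabets and neighborhoods}\label{se-ext}

Let $\A$ be a finite alphabet, let $\ell\ge1$, and let $p=(p_c)_{c\in\A}$ be a probability vector. A PCA of neighborhood $\{0,\dots,\ell\}$ gives $X_k^{n+1}$ the value $c$ with probability $\theta^c_{x_0\cdots x_\ell}$ when $(X_k^n,\dots,X_{k+\ell}^n)=(x_0,\dots,x_\ell)$. As in \eqref{eq-def}, we realize each random choice, including that of the initial row with law $p^{\otimes\Z}$, by means of the uniform variable attached to the site. The two conditions become:
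\begin{align}
\forall a\in\A^\ell,\ \forall c\in\A,&\qquad \sum_{b\in\A}p_b\,\theta^c_{ab}=p_c\:,\label{eq-right}\\
\forall a\in\A^\ell,\ \forall c\in\A,&\qquad \sum_{b\in\A}p_b\,\theta^c_{ba}=p_c\:.\label{eq-left}
\end{align}

The following result contains \cite[Theorem 5.6 and Corollary 5.9]{MM}. It also shows that one condition is enough to get i.i.d.\ lines in all directions but one, for any $\ell$.

\begin{theo}\label{th-gen}
Under \eqref{eq-right}, resp.\ \eqref{eq-left}, the variables on any set of sites with pairwise distinct values of $k+\ell n$, resp.\ of $k$, are i.i.d.\ with law $p$. In particular, either condition implies that $p^{\otimes\Z}$ is invariant, and the two together imply that every line of the stationary diagram is i.i.d.
\end{theo}

\begin{proof}
Assume \eqref{eq-right}. Take $k+\ell n$ as the level of $(k,n)$, and define $\F_m$ accordingly. The rightmost parent of a site has the same level as the site, and its other parents have smaller levels. Given $\F_m$, the variable $X_m^0$ has law $p$. If $(k,n+1)$ has level $m$, then the word $A=X_k^n\cdots X_{k+\ell-1}^n$ is $\F_m$-measurable, and by induction $X_{k+\ell}^n$ has law $p$ given $\F_m$. Hence
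\[
\P(X_k^{n+1}=c\mid\F_m)=\sum_{b\in\A}p_b\,\theta^c_{Ab}=p_c\:.
\]
Listing the variables by increasing level proves the claim. Under \eqref{eq-left}, use the mirror image $\widetilde X_k^n=X^n_{-k-\ell n}$, whose PCA satisfies \eqref{eq-right}. Finally, both $k$ and $k+\ell n$ are injective on a row, and at least one of them is injective on any line.
\end{proof}

\section{Remaining issues}\label{se-open}

We return to two letters and two neighbors. Mairesse and Marcovici ask for an explicit description of the law of a diagonal when only $(i)$ holds. Conditionally on the lower levels, a diagonal is a two-state Markov chain whose kernels all preserve $\ber_p$. This is the mechanism of Lemma \ref{le-key}, but it gives no closed form for the unconditional law.

Proposition \ref{pr-triples} does not say which of the exceptional triangles are dependent. It is asserted in \cite[Proposition 4.8]{MM} that all of them are, unless the field is i.i.d., but this needs a further hypothesis. Indeed, in Ledrappier's field we have $X_0^3=X_0^0+X_1^0+X_2^0+X_3^0 \bmod 2$, so that $X_0^0$, $X_3^0$ and $X_0^3$ are independent. We do not pursue this question, which has no bearing on Theorems \ref{th-iff} and \ref{th-lines}.

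\end{document}
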